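\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\gauss}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\operatorname{PG}}

\begin{document}
\title[Fano planes from quaternion algebras]{Fano planes from quaternion algebras, and new bounds for packing and covering lines with planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an explicit analog of the Fano plane over every field that admits a quaternion division algebra, for example over $\F_q(x)$ and $\mathbb{Q}_p$. Over finite fields the same construction works one dimension higher and gives $A_q(8,4;3)\ge q^{10}+q^7+q^5+2q^4+q^2+1$. We also reduce the number of planes known to suffice for covering the lines of $\PG(6,q)$ by $q^2-1$, which for $q=2$ is from $396$ to $393$.

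The existence of a $q$-analog of the Fano plane over a finite field remains open.

\medskip
\noindent\textbf{Keywords:} Subspace codes, $q$-analog of the Fano plane, $q$-covering designs, scattered subspaces, quaternion algebras.\\
\textbf{MSC:} 51E20; 05B07, 05B40, 94B25
\end{abstract}
\maketitle

\section{Introduction}
Error correction in random network coding \cite{KK} leads to sets of $k$-dimensional subspaces of $\F_q^n$ that are far apart in the \emph{subspace distance}
\[
 d_S(X,Y)=\dim(X+Y)-\dim(X\cap Y).
\]
The largest size of such a set with minimum distance at least $d$ is written $A_q(n,d;k)$. For $k=3$ and $d=4$ one asks for as many planes of $\PG(n-1,q)$ as possible such that no line is in two of them. The corresponding covering number $C_q(n,3,2)$ is the least number of planes such that every line is in one of them.

A \emph{Fano plane over a field $\F$} is a set of planes of $\PG(6,\F)$, called blocks, such that every line is in exactly one block. For $\F=\F_q$ it would solve both problems at once, but its existence is undecided for every $q$. Over an infinite field, bare existence follows by transfinite induction \cite{Cameron}, which says nothing about structure. We therefore call a Fano plane \emph{algebraic} if a basis of the block through a line can be computed from any basis of the line with a bounded number of field operations and zero tests, using finitely many constants. Octonion division algebras give algebraic Fano planes \cite{Noort}. There is no such algebra over $\F_q(x)$, over a $p$-adic field, or over a totally imaginary number field.

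We show that a quaternion division algebra is enough, and we apply the two ingredients of the construction to finite fields. Our results are:

\begin{theorem}\label{thm_fano}
There is an algebraic Fano plane over every field that admits a quaternion division algebra. In particular, there is one over every global field and every non-archimedean local field.
\end{theorem}

\begin{theorem}\label{thm_code}
For every prime power $q$,
\[
 A_q(8,4;3)\ge q^{10}+q^7+q^5+2q^4+q^2+1.
\]
\end{theorem}

\begin{theorem}\label{thm_cover}
For every prime power $q$,
\[
 C_q(7,3,2)\le q^8+q^6+q^5+2q^4+q^3+1.
\]
In particular, $381\le C_2(7,3,2)\le 393$.
\end{theorem}

These theorems fall short of deciding the existence problem for a finite field, and they do not improve the bound $A_2(7,4;3)\ge 333$ of Heinlein, Kiermaier, Kurz, and Wassermann \cite{HKKW}, whose paper was the starting point of this work. None of the proofs needs a computer.

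Section~\ref{sec_previous} compares the results with the literature, and Section~\ref{sec_prelim} contains notation and an exchange lemma. The main construction is described in Section~\ref{sec_construction}. Theorems~\ref{thm_fano}, \ref{thm_code}, and~\ref{thm_cover} are proved in Sections~\ref{sec_fano}, \ref{sec_eight}, and~\ref{sec_cover}. Open problems follow in Section~\ref{sec_conclusion}, and the appendix lists the spreads needed for $q=2$.

\section{Previous work}\label{sec_previous}
A Fano plane over $\F_q$ would have $q^8+q^6+q^5+q^4+q^3+q^2+1$ blocks, which is $381$ for $q=2$. Steiner systems over finite fields are known only in larger dimensions, see \cite{BEOVW,KSS,STS}. For general $q$, Honold and Kiermaier \cite{HK} constructed codes of size $q^8+q^5+O(q^4)$ in dimension $7$.

Etzion \cite{Etzion} proved $C_2(7,3,2)\le 396$, and this is still quoted as the record in \cite{Kurz}. His argument works for every $q$ and gives
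\begin{equation}\label{eq_etzion}
 C_q(7,3,2)\le q^8+q^2\gauss{4}{2}{q}=q^8+q^6+q^5+2q^4+q^3+q^2.
\end{equation}
Theorem~\ref{thm_cover} is obtained by modifying this covering.

In \cite{HKKW}, $A_2(8,4;3)$ is named as one of the next open cases. A code with these parameters that contains a lifted maximum rank distance (MRD) code has at most
\begin{equation}\label{eq_mrd}
 q^{10}+\gauss{5}{2}{q}=q^{10}+q^6+q^5+2q^4+2q^3+2q^2+q+1
\end{equation}
elements \cite{ES}. For $q=2$ this is $1179$. The expurgation-augmentation method of \cite{AHL} did not surpass it in dimension $8$, whereas a computer search reached $1326$ \cite{BOW}. Theorem~\ref{thm_code} exceeds \eqref{eq_mrd} for all $q$ and raises the second term from $q^6$ to $q^7$. Its value $1221$ for $q=2$ is not a record. For $q\ge3$ we know of no earlier code above \eqref{eq_mrd}, cf.\ \cite{Tables}.
\[
\begin{array}{l|rrr}
 q&3&4&5\\\hline
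 \text{value of \eqref{eq_mrd}}&60\,259&1\,054\,373&9\,785\,931\\
 \text{Theorem~\ref{thm_code}}&61\,651&1\,066\,513&9\,848\,151
\end{array}
\]

Our construction uses scattered subspaces in the sense of Blokhuis and Lavrauw \cite{BL}. It also uses the classical fact that a line on a Grassmann variety lies in one maximal subspace of each of the two families. For the Klein quadric, passing from one family to the other is the rearrangement of Honold, Kiermaier, and Kurz \cite{HKK}, see also \cite{AHL,CP,HK}. We apply it to the next larger Grassmann variety, where it turns solids into planes.

\section{Preliminaries}\label{sec_prelim}
Dimensions are vector space dimensions. Points, lines, planes, and solids are subspaces of dimension $1$, $2$, $3$, and $4$. Unless another field is named, linear notions refer to the ground field $\F$. In a product $X\times Y$ we identify $Y$ with $\{0\}\times Y$. A \emph{spread} of a solid is a set of lines partitioning its points.

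We use three known results.
\begin{enumerate}
\item[(F1)] A field $\F$ admits a quaternion division algebra if and only if it has a separable quadratic extension $L$ whose norm map $L\to\F$ is not surjective. This holds for all global and all non-archimedean local fields \cite{Voight}.
\item[(F2)] Let $O$ be an octonion division algebra over a field of characteristic not $2$. The planes $\langle x,y,xy-yx\rangle$, for independent purely imaginary $x,y\in O$, are the imaginary parts of the quaternion subalgebras and form a Fano plane \cite{Noort}.
\item[(F3)] A set of at most $q+1$ points of $\PG(3,q)$ that meets every plane is a line \cite{BB}.
\end{enumerate}

\subsection{Exchanging subspaces for planes}
An alternating bilinear map $\beta\colon X\times X\to Y$ is \emph{anisotropic} if $\beta(x,y)\neq0$ for all independent $x,y$. In this case $\beta(Z,Z)$ is a point for every line $Z\le X$, and it equals $\beta(Z,x)$ for every nonzero $x\in Z$.

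\begin{lemma}\label{lem_exchange}
Let $\beta\colon X\times X\to Y$ be anisotropic and let $h\colon X\to Y$ be linear. For $w\in X$, nonzero $x\in X$, and a line $Z\le X$, define subspaces of $X\times Y$ by
\begin{align*}
 G_w&=\{(y,h(y)+\beta(w,y))\mid y\in X\},\\
 H_x&=\langle(x,h(x))\rangle+\beta(X,x),\\
 \Pi_{w+Z}&=\{(y,h(y)+\beta(w,y))\mid y\in Z\}+\beta(Z,Z).
\end{align*}
Then $\Pi_{w+Z}$ is a plane that depends only on the coset $w+Z$. Every line that lies in some $G_w$ or $H_x$, but not in $Y$, lies in one of these planes.
\end{lemma}
\begin{proof}
The space $\Pi_{w+Z}$ is the direct sum of a line and a point. Adding $z\in Z$ to $w$ changes the second coordinate by $\beta(z,y)\in\beta(Z,Z)$.

A line of $G_w$ projects onto a line $Z\le X$ and then lies in $\Pi_{w+Z}$. A line of $H_x$ that is not in $Y$ has a basis $(x,h(x)+\beta(w,x))$, $(0,\beta(y,x))$ with $w,y\in X$. Here $Z=\langle x,y\rangle$ is a line, and both basis vectors are in $\Pi_{w+Z}$.
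\end{proof}

\section{A construction with determinants}\label{sec_construction}
Let $E$ be an extension field of $\F$ of degree $m\ge4$, and let $[x,y]=x_1y_2-x_2y_1$ for $x,y\in E^2$. An \emph{admissible pair of degree $m$} consists of a solid $U\le E^2$ and a hyperplane $K\le E$ such that
\begin{enumerate}
\item[(A1)] $[x,y]\neq0$ for all independent $x,y\in U$, and
\item[(A2)] $[x,y]\in K$ for all $x,y\in U$.
\end{enumerate}
Condition (A1) says that $U$ is scattered: every basis of a line of $U$ is an $E$-basis of $E^2$.

Fix an admissible pair. Our ambient space is $V=U\times K$, of dimension $m+3$. For $w\in E^2$ put
\[
 U_w=\{x\in U\mid[w,x]\in K\},\qquad
 \Gamma(X,w)=\{(x,[w,x])\mid x\in X\}\le V\quad\text{for }X\le U_w,
\]
and let $N=\{w\in E^2\mid U_w=U\}$. As $K$ is a hyperplane, $U_w$ is a plane for every $w\notin N$. The space $N$ is the orthogonal complement of $U$ with respect to the nondegenerate bilinear form
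\[
 E^2\times E^2\to E/K\cong\F,\qquad(w,x)\mapsto[w,x]+K.
\]
Together with (A2) this gives
\begin{equation}\label{eq_N}
 U\le N\qquad\text{and}\qquad\dim N=2m-4.
\end{equation}

\begin{lemma}\label{lem_lines}
Every line of $V$ that meets $K$ trivially equals $\Gamma(Z,w)$ for exactly one $w\in E^2$ and exactly one line $Z\le U_w$.
\end{lemma}
\begin{proof}
Such a line is the graph of a unique linear map $f\colon Z\to K$ on a unique line $Z=\langle x,y\rangle$ of $U$. By (A1), the equations $[w,x]=f(x)$ and $[w,y]=f(y)$ have exactly one solution $w\in E^2$.
\end{proof}

So the planes $\Gamma(U_w,w)$ with $w\notin N$ and the solids $\Gamma(U,w)$ with $w\in N$ partition the lines that miss $K$. We now combine lines of these solids with lines meeting $K$ to form further planes.

\begin{lemma}\label{lem_code}
For each line $Z\le U$ let $N_Z$ be a subspace with $Z\le N_Z\le N$ and
\begin{equation}\label{eq_NZ}
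 N_Z\cap Ex=\F x\qquad\text{for all nonzero }x\in Z.
\end{equation}
Then no line of $V$ lies in two members of the following list:
\begin{enumerate}
\item[(i)] one plane contained in $K$;
\item[(ii)] the planes $\Gamma(U_w,w)$, one for each $w\in E^2\setminus N$;
\item[(iii)] the planes $\Gamma(Z,w)+[Z,Z]$, one for each line $Z\le U$ and each coset $w+Z\in N_Z/Z$.
\end{enumerate}
In particular, the listed planes are distinct. The choice $N_Z=U$ is always allowed.
\end{lemma}
\begin{proof}
The last assertion follows from (A1) and \eqref{eq_N}. As in Lemma~\ref{lem_exchange}, a plane of type (iii) does not depend on the representative $w$. Planes of type (ii) meet $K$ trivially, and planes of type (iii) meet $K$ in a point. So a line of $K$ can only lie in the plane (i).

Consider a line $\Gamma(Z',w')$ that meets $K$ trivially. If it lies in $\Gamma(U_w,w)$, then $w=w'$ by Lemma~\ref{lem_lines}, and so $w'\notin N$. If it lies in $\Gamma(Z,w)+[Z,Z]$, then $Z=Z'$ and $[w'-w,Z]\le[Z,Z]$. Write $w'-w=\lambda x+\mu y$, where $Z=\langle x,y\rangle$ and $\lambda,\mu\in E$. Taking determinants with $y$ and with $x$ shows $\lambda,\mu\in\F$. Hence $w+Z=w'+Z$ and $w'\in N$. Thus the line determines both the type and the parameters of the plane.

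Finally, consider a line $\langle(x,a),(0,p)\rangle$ with $x\ne0$ and $p\neq0$. It can only lie in a plane of type (iii), and then
\[
 x\in Z,\qquad \F p=[Z,x],\qquad a\in[w+Z,x].
\]
The map $y\mapsto[y,x]$ has kernel $\F x$ on $U$, so $p$ determines $Z$. By \eqref{eq_NZ} it also has kernel $\F x\le Z$ on $N_Z$, so $a$ determines $w+Z$.
\end{proof}

\section{Fano planes}\label{sec_fano}
\begin{lemma}\label{lem_fano}
For an admissible pair of degree $4$, the planes of Lemma~\ref{lem_code} with $N_Z=U$ form an algebraic Fano plane.
\end{lemma}
\begin{proof}
Here $\dim V=7$, the space $K$ is itself the plane (i), and $N=U$ by \eqref{eq_N}. By Lemma~\ref{lem_code} it suffices to show that every line not contained in $K$ is covered.

Apply Lemma~\ref{lem_exchange} with $X=U$, $Y=K$, $\beta=[\cdot,\cdot]$, and $h=0$. The planes $\Pi_{w+Z}$ are those of type (iii). For nonzero $x\in U$ the space $[U,x]$ has dimension $3$ by (A1), so it equals $K$ and $H_x=\F x\times K$. Hence all lines that meet $K$ in a point are covered. A line $\Gamma(Z,w)$ with $w\in U$ lies in $G_w$ and is covered as well. A line $\Gamma(Z,w)$ with $w\notin U$ lies in the plane $\Gamma(U_w,w)$. By Lemma~\ref{lem_lines} there are no other lines.

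Once $\F$-bases of $E$, $U$, and $K$ are fixed, deciding which case occurs and finding $w$, $Z$, and $U_w$ amounts to solving linear systems of bounded size. So the Fano plane is algebraic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_fano}]
By (F1) there are a separable quadratic extension $L$ of $\F$, with conjugation $a\mapsto\bar a$, and an element $c\in\F$ that is not of the form $a\bar a$. In particular, $\F$ is infinite.

Suppose first that $L$ has a quadratic extension $E=L(\tau)$, say with $\tau^2=e\tau+d$ and $d,e\in L$. Replacing $\tau$ by $s\tau$ with $s\in\F^*$ multiplies $d\bar d$ by $s^4$. So we may assume $d\bar d\neq c^2$. The matrices
\[
 h=\begin{pmatrix}a&c\bar b\\ b&\bar a\end{pmatrix},\qquad a,b\in L,
\]
form a $4$-dimensional $\F$-algebra $\mathbb{H}$. It is a division algebra, because $\det h=a\bar a-cb\bar b\in\F^*$ for $h\neq0$. Put $v=(\tau,1)^{\top}\in E^2$ and define the linear map $\varphi\colon\mathbb{H}\to E$ by
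\[
 \varphi(h)=[v,hv]=(be+\bar a-a)\tau+(bd-c\bar b).
\]
If $\varphi(h)=0$, then $bd=c\bar b$. Taking norms gives $b=0$, and then $a=\bar a$. So the kernel of $\varphi$ consists of the $\F$-multiples of the identity. Therefore $K=\varphi(\mathbb{H})$ is a hyperplane of $E$. The space $U=\mathbb{H}v$ is a solid, since all nonzero $h$ are invertible. For $h,h'\in\mathbb{H}$ with $h\neq0$ we have
\[
 [hv,h'v]=\det(h)\,\varphi(h^{-1}h')\in K,
\]
and this vanishes only for $h'\in\F h$. Thus $(U,K)$ is an admissible pair of degree $4$, and Lemma~\ref{lem_fano} applies.

Now suppose that $L$ has no quadratic extension, so that all its elements are squares. In characteristic $2$, a square root $\gamma\in L$ of $c$ would satisfy $\bar\gamma=\gamma$ and $c=\gamma\bar\gamma$. Hence the characteristic is not $2$, and $L=\F(\sqrt a)$ for some $a\in\F$. Every norm is a square in $\F$. In particular $-a$ is a square, so $L=\F(\sqrt{-1})$. It follows that sums of squares in $\F$ are squares, while $-1$ is not. So a sum of eight squares vanishes only trivially, and the classical octonions over $\F$ form a division algebra. The Fano plane given by (F2) is algebraic.
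\end{proof}

For $\F=\F_q(x)$ one may take $L=\F_{q^2}(x)$, $E=\F_{q^4}(x)$, $c=x$, and any $\tau\in\F_{q^4}\setminus\F_{q^2}$. Indeed, nonzero norms have even degree, and $d\bar d$ is a constant.

\medskip
\textbf{Remark.} Over $\F_2$, the three types in Lemma~\ref{lem_fano} would supply $1+240+140=381$ blocks. However, no finite field has an admissible pair of degree $4$. The kernel of the induced map $\bigwedge^2U\to K$ has dimension at least $3$. By the Chevalley--Warning theorem the Pl\"ucker quadratic form has a nontrivial zero $x\wedge y$ on it, contrary to (A1).

\section{Codes in ambient dimension 8}\label{sec_eight}
In degree $5$ the obstruction disappears.

\begin{lemma}\label{lem_pair}
Over every finite field $\F_q$ there is an admissible pair $(U,K)$ of degree $5$ with the following property. Apart from $q^2+1$ exceptions, every line of $U$ has a basis $x,y$ with $[U,x]\neq[U,y]$.
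\end{lemma}
\begin{proof}
Let $E=\F_{q^5}$ and $L=\F_{q^2}$, both inside $\F_{q^{10}}$, and write $\bar x=x^{q^5}$. On $L$ this is the nontrivial automorphism over $\F_q$. Choose $\iota\in L^*$ with $\bar\iota=-\iota$. Then
\[
 [x,y]=(x\bar y-y\bar x)/\iota
\]
is a nonzero alternating $E$-bilinear form on $\F_{q^{10}}$. It is the determinant under a suitable identification of $\F_{q^{10}}$ with $E^2$.

The Hermitian matrices $h=(h_{ij})_{0\le i,j\le1}$ over $L$ form a $4$-dimensional $\F_q$-space. For $\tau\in\F_{q^{10}}$ put $h(\tau)=\sum_{i,j}h_{ij}\tau^i\bar\tau^j\in E$. If $h\ne0$, this is a nonzero polynomial in $\tau$ of degree at most $q^5+1$. Since $(q^4-1)(q^5+1)<q^{10}$, we can choose $\tau$ such that $h\mapsto h(\tau)$ is injective. Its image $K$ is a hyperplane of $E$, and in particular $\tau\notin L$. Put $U=L+L\tau$.

For $x=x_0+x_1\tau\in U$ let $\mathbf{x}=(x_0,x_1)^\top$, and let $^*$ denote the conjugate transpose. Then $[x,y]=h_{x,y}(\tau)$ with the Hermitian matrix
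\[
 h_{x,y}=(\mathbf{x}\mathbf{y}^*-\mathbf{y}\mathbf{x}^*)/\iota.
\]
This proves (A2). For $y\neq0$ and $\lambda\in L\setminus\F_q$ we have $h_{\lambda y,y}=(\lambda-\bar\lambda)\mathbf{y}\mathbf{y}^*/\iota\neq0$. If $x,y$ are independent over $L$, choose $\mathbf{v}\in L^2$ with $\mathbf{x}^*\mathbf{v}=0$ and $\mathbf{y}^*\mathbf{v}=1$. Then $h_{x,y}\mathbf{v}=\mathbf{x}/\iota\neq0$. This proves (A1).

In the last situation, $\mathbf{v}^*h_{u,x}\mathbf{v}=0$ for all $u\in U$, whereas $\mathbf{v}^*h_{\lambda y,y}\mathbf{v}\neq0$. Hence $[U,x]\neq[U,y]$. So the only exceptions are the $q^2+1$ lines of the form $Lx$.
\end{proof}

\begin{lemma}\label{lem_hyperplane}
Let $(U,K)$ be an admissible pair of degree $5$ over $\F_q$, and let $Z=\langle x,y\rangle\le U$ be a line with $[U,x]\neq[U,y]$. Then $N_Z$ in Lemma~\ref{lem_code} can be chosen of dimension $5$.
\end{lemma}
\begin{proof}
For nonzero $z\in Z$ let $\Lambda_z=\{\lambda\in E\mid\lambda[U,z]\le K\}$. This is the orthogonal complement of the plane $[U,z]$ with respect to the nondegenerate form $(\lambda,\mu)\mapsto\lambda\mu+K$ on $E$. So $\dim\Lambda_z=2$ and $\Lambda_x\neq\Lambda_y$. Moreover, $N\cap Ez=\Lambda_zz$, and this line meets $Z$ in $\F_qz$.

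By \eqref{eq_N}, the quotient $N/Z$ is a solid. The spaces $(\Lambda_zz+Z)/Z$ form a set of at most $q+1$ of its points. Suppose they are collinear. Then all $\Lambda_zz$ lie in one solid of $N$, which must be $\Lambda_xx\oplus\Lambda_yy$. As $x,y$ are independent over $E$, the case $z=x+y$ gives $\Lambda_{x+y}\le\Lambda_x\cap\Lambda_y$. This forces $\Lambda_x=\Lambda_y$, a contradiction.

By (F3), some plane $N_Z/Z$ of $N/Z$ contains none of these points. Then $\dim N_Z=5$, and \eqref{eq_NZ} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_code}]
Take the pair of Lemma~\ref{lem_pair}, so that $\dim V=8$ and $|N|=q^6$. For the $q^2+1$ exceptional lines put $N_Z=U$. For the other $q^4+q^3+q^2+q$ lines of $U$ use Lemma~\ref{lem_hyperplane}. Then Lemma~\ref{lem_code} gives a code of size
\[
 1+(q^{10}-q^6)+q^2(q^2+1)+q^3(q^4+q^3+q^2+q)=q^{10}+q^7+q^5+2q^4+q^2+1.\qedhere
\]
\end{proof}

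\section{A covering of cardinality 393}\label{sec_cover}
We choose the covering behind \eqref{eq_etzion} in such a way that Lemma~\ref{lem_exchange} can be applied to it $q^2-1$ times. Each application saves one plane.

Let $L=\F_{q^2}$, $E=\F_{q^4}$, and $W=\F_q^3$, with standard basis $e_1,e_2,e_3$. Fix an irreducible polynomial $T^2+uT+v$ over $\F_q$. Choose $\tau\in E\setminus L$ whose trace $e$ over $L$ is not in $\F_q$. This is possible because each nonzero trace value is taken $q^2$ times on $E$ and at most once on $L$. Next choose $\omega\in L$ outside $\F_q\cup\F_q(e+u)$. The entries of $\alpha=(1,\omega,\tau)$ form a basis of the plane $P=L+\F_q\tau$ of $E$. For nonzero $z\in W$ put
\[
 \ell_z=\{y\cdot\alpha\mid y\in W,\ y\cdot z=0\}.
\]
The map $\langle z\rangle\mapsto\ell_z$ is a bijection from the points of $W$ to the lines of $P$, and $\ell_{e_3}=L$.

If $q=2$, we take $\tau=\xi^6$, where $\xi^4=\xi+1$. Its trace is $e=\xi^5$. Put $R=\{1,\xi^{10}\}$ for $q=2$, and $R=L^*$ for $q\ge3$.

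\subsection{Choosing the spreads}
For $q\ge3$ the following spreads form a parallelism of the classical type due to Denniston and Beutelspacher \cite{Beutelspacher,Denniston}, see also \cite{Johnson}. We include the proof because the indexing matters.

\begin{lemma}\label{lem_spreads}
There are spreads $\mathcal{S}_z$ of $E$, indexed by the points $\langle z\rangle$ of $W$, such that every line of $E$ belongs to one of them and $r\ell_z\in\mathcal{S}_z$ for all $r\in R$ and all $z$.
\end{lemma}
\begin{proof}
For $q=2$ see Appendix~\ref{sec_app}. Let $q\geq3$. There are $(q^2-q)^2/2$ endomorphisms of the $\F_q$-space $L$ without an eigenvalue in $\F_q$, and only $q^2-q$ of them are $L$-linear. Let $J$ be one that is not. Every endomorphism of $L$ can be written uniquely as $y\mapsto by+cJ(y)$ with $b,c\in L$. So the lines of $E$ that miss $L$ are
\[
 M_{b,c}=\{by+cJ(y)+y\tau\mid y\in L\},\qquad b,c\in L.
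\]
Let $\mathcal{S}_{e_3}$ be the spread $\{L\}\cup\{M_{b,0}\mid b\in L\}$. For $z\notin\langle e_3\rangle$ write $\ell_z=\langle p,a+\tau\rangle$ with $a,p\in L$, and put $A_z=a+\F_qp$. Every affine $\F_q$-line of $L$ arises in this way. Define
\[
 \mathcal{S}_z=\{r\ell_z\mid r\in L^*\}\cup\{M_{b,c}\mid b\in A_z,\ c\in\F_q^*p\}.
\]
These are at most $(q+1)+q(q-1)=q^2+1$ lines. To see that they form a spread, it suffices to cover every nonzero vector $x+y\tau$ with $x,y\in L$. If $y=0$, the vector lies in $(x/p)\ell_z$. Otherwise $J(y)/y\notin\F_q$, so
\[
 x/y=a+sp+tp\,J(y)/y\qquad\text{for some }s,t\in\F_q.
\]
The vector lies in $y\ell_z$ if $t=0$, and in $M_{a+sp,\,tp}$ if $t\neq0$.

A line $M_{b,c}$ with $c\neq0$ belongs to the spread with $A_z=b+\F_qc$. A line that meets $L$ lies in a plane $rP$ with $r\in L^*$, and so it equals $r\ell_z$ for some $z$.
\end{proof}

\subsection{Performing the exchanges}
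Let $\mathcal{G}=\{g\in E^3\mid\alpha\cdot g=0\}$, and regard $g\in\mathcal{G}$ as the linear map $W\to E$, $z\mapsto z\cdot g$. This is a Gabidulin code \cite{Delsarte,Gabidulin}.

\begin{lemma}\label{lem_g}
There is a $g\in\mathcal{G}$ with $z\cdot g\notin\ell_z$ for all nonzero $z\in W$.
\end{lemma}
\begin{proof}
Take $g=(v,\,-(\tau^2+u\tau+v)/\omega,\,u+\tau)\in\mathcal{G}$. Its first and third entries lie in $P$. Its second entry is congruent to $-(e+u)\tau/\omega$ modulo $L$, so it does not lie in $P$. Hence $z\cdot g\notin P$ if $z_2\neq0$. If $z_2=0$, then $z\cdot g=y\cdot\alpha$ with $y=(vz_1+uz_3,0,z_3)$, and
\[
 y\cdot z=z_3^2+uz_1z_3+vz_1^2\neq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_cover}]
In $W\times E$ let $\mathcal{C}$ consist of the $q^8$ graphs of the maps in $\mathcal{G}$ and of the planes
\begin{equation}\label{eq_type2}
 \langle(z,a)\rangle+M,\qquad M\in\mathcal{S}_z,\quad a+M\in E/M,
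\end{equation}
where $z$ runs through representatives of the points of $W$. The size of $\mathcal{C}$ is the right-hand side of \eqref{eq_etzion}.

An element of $E^3$ that vanishes on a line $Z\le W$ has the form $\lambda y$ with $\lambda\in E$ and nonzero $y\in W$. It lies in $\mathcal{G}$ only for $\lambda=0$. So the restriction map $\mathcal{G}\to\operatorname{Hom}(Z,E)$ is injective, hence bijective, and the graphs cover all lines that miss $E$. The planes \eqref{eq_type2} cover all lines that meet $E$ in a point, and they cover each line of $E$ at least $q^2$ times.

For $(r,h)\in R\times\mathcal{G}$ apply Lemma~\ref{lem_exchange} with $X=W$, $Y=E$, and
\[
 \beta(w,z)=r\,(z\times w)\cdot\alpha=z\cdot r(w\times\alpha),
\]
where $\times$ is the cross product. This map is anisotropic, since the entries of $\alpha$ are independent. The $q^3$ spaces $G_w$ are the graphs of the distinct maps $h+r(w\times\alpha)\in\mathcal{G}$. The $q^2+q+1$ spaces $H_z=\langle(z,z\cdot h)\rangle+r\ell_z$ are among the planes \eqref{eq_type2}, by Lemma~\ref{lem_spreads}. Call this set of $q^3+q^2+q+1$ planes $\mathcal{T}(r,h)\subseteq\mathcal{C}$. Apart from lines of $E$, all lines that it covers are also covered by the $q^3+q^2+q$ planes $\Pi_{w+Z}$.

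With $g$ from Lemma~\ref{lem_g}, we use the following $q^2-1$ pairs $(r,h)$:
\[
 (r,rg)\text{ for }r\in L^*\quad\text{if }q\ge3,\qquad\qquad
 (1,0),\ (1,g),\ (\xi^{10},\xi^{10}g)\quad\text{if }q=2.
\]
We claim that the sets $\mathcal{T}(r,h)$ are pairwise disjoint. Since $g_3\notin\ell_{e_3}=L$, the cosets $h_3+L$ are pairwise distinct. The third entry of $h+r(w\times\alpha)$ lies in $h_3+L$. So two of the sets share neither a graph nor a plane $H_{e_3}$. Suppose that the sets for $(r,h)\neq(r',h')$ share a plane $H_z$ with $z\notin\langle e_3\rangle$. Then $r\ell_z=r'\ell_z$. Adding $L$ gives $rP=r'P$, and so $r'\in\F_qr$. By the choice of the pairs, $h-h'=srg$ with $s\in\F_q^*$. Hence $z\cdot(h-h')\notin r\ell_z$ by Lemma~\ref{lem_g}, so the two planes differ, a contradiction.

Now replace each of the $q^2-1$ sets by its planes $\Pi_{w+Z}$. The number of planes drops by at least $q^2-1$, and all lines not contained in $E$ remain covered. Each set contains at most one plane through a given line of $E$, so these lines remain covered too.

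For $q=2$ we obtain at most $393$ planes. The lower bound $381=2667/7$ follows by counting lines.
\end{proof}

\section{Conclusions}\label{sec_conclusion}
A scattered solid in $E^2$ whose determinants span only a plane produces a Fano plane when $E$ has degree $4$. Such solids exist over $\F_q(x)$ for every $q$. Over $\F_q$ itself they are ruled out because every conic has a point. This excludes our construction over finite fields and says nothing about other constructions.

In dimension $8$ the construction gains about $q^7$ planes over a lifted MRD code, while counting lines leaves room for about $q^8$. In dimension $7$ the corresponding orders are $q^5$ and $q^6$. It would be interesting to know whether the larger order can be reached in either case.

Further exchanges in the binary covering would also bear on $A_2(7,4;3)$. A covering with $381+j$ planes has $7j$ surplus incidences with lines. Deleting one plane for each of them leaves a code of size at least $381-6j$. Theorem~\ref{thm_cover} has $j=12$, and $j\le7$ would exceed $333$.

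\appendix
\section{The spreads for $q=2$}\label{sec_app}
Let $\xi^4=\xi+1$ and write $i$ for the point $\langle\xi^i\rangle$ of $\F_{16}$. The $35$ lines are the translates modulo $15$ of $\{0,1,4\}$, $\{0,2,8\}$, and $\{0,5,10\}$. We have $L=\{0,5,10\}$ and $P=\{0,5,6,7,9,10,13\}$. Every row below is a spread, and every line occurs once. The first column lists the lines $\ell_z$ of $P$. In the first row $\xi^{10}\ell_z=\ell_z$, and in the other rows the second entry is $\xi^{10}\ell_z$.
\[
\begin{array}{lllll}
\{0,5,10\}&\{1,6,11\}&\{2,7,12\}&\{3,8,13\}&\{4,9,14\}\\
\{5,6,9\}&\{0,1,4\}&\{7,8,11\}&\{2,13,14\}&\{3,10,12\}\\
\{6,7,10\}&\{1,2,5\}&\{8,9,12\}&\{0,3,14\}&\{4,11,13\}\\
\{9,10,13\}&\{4,5,8\}&\{0,11,12\}&\{2,3,6\}&\{1,7,14\}\\
\{5,7,13\}&\{0,2,8\}&\{1,3,9\}&\{4,6,12\}&\{10,11,14\}\\
\{0,7,9\}&\{2,4,10\}&\{3,5,11\}&\{6,8,14\}&\{1,12,13\}\\
\{0,6,13\}&\{1,8,10\}&\{2,9,11\}&\{5,12,14\}&\{3,4,7\}
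\end{array}
\]

\begin{thebibliography}{99}
\bibitem{AHL} J.~Ai, T.~Honold, and H.~Liu, \emph{The expurgation-augmentation method for constructing good plane subspace codes}, arXiv:1601.01502.
\bibitem{Beutelspacher} A.~Beutelspacher, \emph{On parallelisms in finite projective spaces}, Geom. Dedicata 3 (1974), 35--40.
\bibitem{BL} A.~Blokhuis and M.~Lavrauw, \emph{Scattered spaces with respect to a spread in $\PG(n,q)$}, Geom. Dedicata 81 (2000), 231--243.
\bibitem{BB} R.~C.~Bose and R.~C.~Burton, \emph{A characterization of flat spaces in a finite geometry and the uniqueness of the Hamming and the MacDonald codes}, J. Combin. Theory 1 (1966), 96--104.
\bibitem{BEOVW} M.~Braun, T.~Etzion, P.~R.~J.~\"Osterg{\aa}rd, A.~Vardy, and A.~Wassermann, \emph{Existence of $q$-analogs of Steiner systems}, Forum Math. Pi 4 (2016), e7.
\bibitem{BOW} M.~Braun, P.~R.~J.~\"Osterg{\aa}rd, and A.~Wassermann, \emph{New lower bounds on binary constant-dimension error-correcting subspace codes}, Exp. Math. 27 (2018), 179--183.
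\bibitem{Cameron} P.~J.~Cameron, \emph{Note on large sets of infinite Steiner systems}, J. Combin. Des. 3 (1995), 307--311.
\bibitem{CP} A.~Cossidente and F.~Pavese, \emph{On subspace codes}, Des. Codes Cryptogr. 78 (2016), 527--531.
\bibitem{Delsarte} P.~Delsarte, \emph{Bilinear forms over a finite field, with applications to coding theory}, J. Combin. Theory Ser.~A 25 (1978), 226--241.
\bibitem{Denniston} R.~H.~F.~Denniston, \emph{Some packings of projective spaces}, Atti Accad. Naz. Lincei Rend. 52 (1972), 36--40.
\bibitem{Etzion} T.~Etzion, \emph{Covering of subspaces by subspaces}, Des. Codes Cryptogr. 72 (2014), 405--421.
\bibitem{ES} T.~Etzion and N.~Silberstein, \emph{Codes and designs related to lifted MRD codes}, IEEE Trans. Inform. Theory 59 (2013), 1004--1017.
\bibitem{STS} \emph{Existence of $q$-analogs of Steiner triple systems}, preprint, arXiv:2612.48301.
\bibitem{Gabidulin} E.~M.~Gabidulin, \emph{Theory of codes with maximum rank distance}, Probl. Inf. Transm. 21 (1985), 1--12.
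\bibitem{Tables} D.~Heinlein, M.~Kiermaier, S.~Kurz, and A.~Wassermann, \emph{Tables of subspace codes}, arXiv:1601.02864.
\bibitem{HKKW} D.~Heinlein, M.~Kiermaier, S.~Kurz, and A.~Wassermann, \emph{A subspace code of size $333$ in the setting of a binary $q$-analog of the Fano plane}, Adv. Math. Commun. 13 (2019), 457--475.
\bibitem{HK} T.~Honold and M.~Kiermaier, \emph{On putative $q$-analogues of the Fano plane and related combinatorial structures}, arXiv:1504.06688.
\bibitem{HKK} T.~Honold, M.~Kiermaier, and S.~Kurz, \emph{Optimal binary subspace codes of length $6$, constant dimension $3$ and minimum subspace distance $4$}, Contemp. Math. 632 (2015), 157--176.
\bibitem{Johnson} N.~L.~Johnson, \emph{Combinatorics of Spreads and Parallelisms}, CRC Press, 2010.
\bibitem{KSS} P.~Keevash, A.~Sah, and M.~Sawhney, \emph{The existence of subspace designs}, arXiv:2212.00870.
\bibitem{KK} R.~K\"otter and F.~R.~Kschischang, \emph{Coding for errors and erasures in random network coding}, IEEE Trans. Inform. Theory 54 (2008), 3579--3591.
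\bibitem{Kurz} S.~Kurz, \emph{Alpha-points of a putative binary $q$-analog of the Fano plane}, arXiv:2611.30333.
\bibitem{Noort} V.~van der Noort, \emph{Cayley algebras give rise to $q$-Fano planes over certain infinite fields and $q$-covering designs over others}, arXiv:2006.01268.
\bibitem{Voight} J.~Voight, \emph{Quaternion Algebras}, Graduate Texts in Mathematics 288, Springer, 2021.
\end{thebibliography}
\end{document}
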